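\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{exm}{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\p}[1]{\mathcal{#1}}
\newcommand{\s}[1]{\mathbf{#1}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Asymptotics of weighted hook walks]{Limit shapes and Gaussian fluctuations\\ for weighted hook walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weighted hook walk removes a random corner of a Young diagram, and the complementary walk adds a random outer corner. For equal weights they generate uniform standard Young tableaux and the Plancherel growth process. We prove that both processes have a limit shape whenever the partial sums of the weights have a continuous, strictly increasing scaling limit, and Gaussian fluctuations when that limit is regular. Nothing is assumed about individual weights beyond positivity, and the covariance depends only on the scaling limit. In particular, the Logan--Shepp--Vershik--Kerov theorem and Kerov's central limit theorem hold for any two positive sequences of weights with finite positive Ces\`aro means. The proof follows one marked square, forward and backward in time.
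\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Greene, Nijenhuis and Wilf turned the hook-length formula into two random processes. One removes the corners of a Young diagram one at a time and produces a uniformly random standard Young tableau \cite{gnw}. The other adds squares one at a time and produces the Plancherel measure \cite{gnw2}. Both have versions with an arbitrary weight on each row and column, due to Ciocan-Fontanine, Konvalinka and Pak \cite{ckp} and to Konvalinka \cite{kon}.

\medskip

Write $[\lambda]$ for the diagram of a partition $\lambda$ and $\lambda'$ for its conjugate. Give row $i$ a weight $x_i>0$ and column $j$ a weight $y_j>0$. The \emph{weighted hook walk} ends in the corner $(k,l)$ of $\lambda$ with probability
\begin{equation}\label{down}
\frac{x_ky_l}{\sum_{(i,j)\in[\lambda]}x_iy_j}
\prod_{i<k}\Big(1+\tfrac{x_i}{x_{i+1}+\dots+x_k+y_{l+1}+\dots+y_{\lambda_i}}\Big)
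\prod_{j<l}\Big(1+\tfrac{y_j}{x_{k+1}+\dots+x_{\lambda'_j}+y_{j+1}+\dots+y_l}\Big),
\end{equation}
see \cite{ckp}. The \emph{complementary walk}, started in the region called $R_8$ in \cite{kon}, ends in the outer corner $(k,l)$ with probability
\begin{equation}\label{up}
\prod_{i<k}\Big(1-\tfrac{x_i}{x_{i}+\dots+x_{k-1}+y_{l}+\dots+y_{\lambda_i}}\Big)
\prod_{j<l}\Big(1-\tfrac{y_j}{x_{k}+\dots+x_{\lambda'_j}+y_{j}+\dots+y_{l-1}}\Big).
\end{equation}
We call the Markov chain that removes squares according to \eqref{down} \emph{erosion}, and the chain that adds squares according to \eqref{up} \emph{growth}. Each records a random standard tableau. We ask what these tableaux look like when they are large.

\medskip

For equal weights the answer is classical. Growth has the limit shape of Logan--Shepp \cite{ls} and Vershik--Kerov \cite{vk}, and its fluctuations are given by Kerov's central limit theorem \cite{ker1,io}. For erosion, limit shapes were found by Biane \cite{bia1} and by Pittel and Romik \cite{pr}, and fluctuations were studied by \'Sniady \cite{sni} and Raposo \cite{rap}. If $x_i=x$ and $y_j=y$ for all $i,j$, growth gives the Jack--Plancherel measure \cite{ker4}, whose central limit theorem is due to Do\l\k{e}ga and F\'eray \cite{df}. Related dynamics coming from Macdonald polynomials are treated in \cite{gh,gor}.

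\medskip

These results rest on exact formulas: product formulas, characters, symmetric functions, or loop equations. For general weights we know of no such formula for the law of the diagram. The usual equations for moments do not close either. They involve the weight $x_ky_l$ of the chosen square, and which squares get chosen depends on the microscopic shape of the boundary.

\medskip

We show that the microscopic details nevertheless disappear, both from the limit shape and from the covariance of the fluctuations. The weights may be periodic, random, unbounded, or chosen by an adversary. Only their partial sums have to converge after scaling, and no rate is needed. The main idea is to run two copies of the chain that differ in one square. Forward in time, this square moves at a speed given by its own weight. Backward in time, its motion does not involve its own weight at all. Comparing the two descriptions forces the weights to average out.

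\medskip

Section \ref{new} states the theorems. Section \ref{walks} expresses \eqref{down} and \eqref{up} through Kerov's transition measures and establishes their monotonicity. The limit shape theorem is proved in Section \ref{shape}. Section \ref{marked} studies the marked square, Section \ref{unique} shows that its scaling limit is uniquely determined, and Section \ref{clt} deduces the central limit theorem.

\section{New theorems} \label{new}

Put $\xi_i=x_1+\dots+x_i$ and $\eta_j=y_1+\dots+y_j$, and draw the square $(i,j)$ as the rectangle $[\xi_{i-1},\xi_i]\times[\eta_{j-1},\eta_j]$. In the quadrant $\xi,\eta\ge0$ we also use the coordinates $u=\eta-\xi$, called the \emph{content}, and $v=\min(\xi,\eta)$. The area element is $du\,dv$.

A \emph{diagram} is a set $D=\{v\le\sigma(u)\}$, where the \emph{profile} $\sigma\colon\R\to[0,\infty)$ is $1$-Lipschitz, weakly increasing for $u\le0$ and weakly decreasing for $u\ge0$. Its \emph{boundary} is the graph of $\sigma$, and $|D|$ is its area. Every partition, together with the axes, is a diagram. Diagrams \emph{converge} if their profiles converge locally uniformly.

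For a finite measure $r$ on $\R$ and $\im z>0$, write $\p C r(z)=\int (z-u)^{-1}dr(u)$. Following Kerov \cite{ker2}, put
$$G_D(z)=\frac1z\exp\int\frac{\sigma(u)\,du}{(z-u)^2}.$$
We treat the two chains together by setting
$$\begin{array}{llll}
\text{growth:}& \kappa=0,& m_D=1,& K_D=G_D;\\[2pt]
\text{erosion:}& \kappa=1,& m_D=|D|,& K_D=-1/(m_DG_D).
\end{array}$$
For erosion, profiles are always nonzero and supported in a fixed bounded interval. By Lemma \ref{measure} below, there is a probability measure $\mu_D$ with
$$\p C\mu_D(z)=S_D(z):=K_D(z)+\kappa z/m_D.$$
It is the transition measure of $D$ for growth, and the cotransition measure for erosion.

\medskip

Now let the weights and the initial partition $\lambda^0$ depend on a parameter $n$. Multiplying all weights by a common factor does not change the chains. Our standing assumptions are the following.
\begin{itemize}
\item There are $A_n,B_n\to\infty$ with $A_nB_n=n$, and homeomorphisms $X,Y$ of $[0,\infty)$, such that $\xi_{\lfloor A_nw\rfloor}\to X(w)$ and $\eta_{\lfloor B_nw\rfloor}\to Y(w)$ for every $w\ge0$.
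\item The squares of $\lambda^0$ lie in a fixed bounded set, and $\lambda^0$ converges to a diagram $D_0$.
\end{itemize}
Let $\nu$ be the image of Lebesgue measure under $X\times Y$. The squares that meet a given bounded set have diameter $o(1)$, and the measure giving mass $1/n$ to each square converges vaguely to $\nu$.

Let $\lambda^t$ be the partition after $t$ steps, and let $\s c_t$ be the square in which $\lambda^t$ and $\lambda^{t+1}$ differ. Macroscopic times $s,\tau$ range over $[0,\infty)$ for growth, and over $[0,\nu(D_0))$ for erosion.

\begin{thm}[Limit shape] \label{lln}
There is a unique continuous family of diagrams $D_s$ starting at $D_0$, increasing for growth and decreasing for erosion, such that
\begin{equation}\label{flow}
\int_{D_\tau\triangle D_0}g(u)\,d\nu=\int_0^\tau\!\!\int g\,d\mu_{D_s}\,ds
\end{equation}
for all $\tau$ and all bounded continuous $g$. Almost surely, however the chains for different $n$ are coupled, $\lambda^{\lfloor sn\rfloor}\to D_s$ locally uniformly in $s$.
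\end{thm}

\begin{exm}
Take $x_i=i^a$ and $y_j=j^b$ with $a,b>-1$. Growth from the empty partition has a limit shape after row indices are divided by $n^{(b+1)/(a+b+2)}$ and column indices by $n^{(a+1)/(a+b+2)}$.
\end{exm}

We abbreviate the objects attached to $D_s$ by $\sigma_s,\mu_s,m_s,K_s,S_s$. For a function $\phi$ on the quadrant, $\phi_s(u)$ denotes its value at the boundary point of $D_s$ with content $u$.

Call the weights \emph{regular} if $d\nu=\alpha^{-1}d\xi\,d\eta$, where $\alpha$ is Lipschitz and lies between two positive constants. This is a condition on $X$ and $Y$ only. Fluctuations are governed by the linearization of \eqref{flow}, which is
\begin{equation}\label{lin}
\partial_s\,\p Cr_s(z)=\int\left(\frac{K_s(z)}{(z-u)^2}+\kappa\frac{S_s(z)}{m_s}\right)\alpha_s(u)\,dr_s(u).
\end{equation}
A \emph{solution} is a weakly continuous family of real signed measures $r_s$ that satisfies \eqref{lin}, with $|r_s|\le C\mu_s$ for some constant $C$.

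\begin{thm}[Central limit theorem] \label{main}
Suppose that the weights are regular.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For $0<s<\tau$ and bounded measurable $\rho$, equation \eqref{lin} has a unique solution on $[s,\tau]$ with $r_s=\rho\mu_s$. There is a contraction $P_{s,\tau}\colon L^2(\mu_\tau)\to L^2(\mu_s)$ such that $\int g\,dr_\tau=\int P_{s,\tau}g\,dr_s$ for all solutions.
\item Let $\phi^{(n)}$ be uniformly bounded real functions on squares that converge, uniformly on bounded sets, to a continuous function $\phi$ on the quadrant. Put
$$N(\tau,\phi)=\sum_{t<\lfloor\tau n\rfloor}\phi^{(n)}(\s c_t).$$
For any finitely many pairs $(\tau,\phi)$, the variables $n^{-1/2}\big(N(\tau,\phi)-\E N(\tau,\phi)\big)$ converge jointly in law to a centered Gaussian vector. The covariance for the pairs $(\tau,\phi)$ and $(\tilde\tau,\tilde\phi)$ is
\begin{equation}\label{cov}
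\int_0^{\min(\tau,\tilde\tau)}\cov_{\mu_s}\big(P_{s,\tau}\phi_\tau,\;P_{s,\tilde\tau}\tilde\phi_{\tilde\tau}\big)\,ds.
\end{equation}
\end{enumerate}
\end{thm}

\begin{exm}
Let $x_i=n^{-1/2}w(i/\sqrt n)\,\omega_i$, where $w$ is Lipschitz and lies between positive constants, and $(\omega_i)$ is a stationary ergodic positive sequence with finite mean. Define $y_j$ similarly. By the ergodic theorem, Theorem \ref{main} applies to almost every realization of the weights.
\end{exm}

When $\alpha$ is constant, everything is explicit.

\begin{cor}\label{flat}
If $\alpha=1$, then $K_\tau(z)=K_0(z-\tau K_\tau(z))$, and
$$P_{s,\tau}\frac1{z-u}=\frac1{z-(\tau-s)K_\tau(z)-u}+\mathrm{const}.$$
The limit shape and the covariance are the same as for equal weights. For erosion, they are therefore those of a uniformly random standard Young tableau.
\end{cor}

Define the Chebyshev polynomials $V_k$ by $V_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$.

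\begin{cor}[Kerov's theorem for arbitrary weights] \label{kerov}
Fix positive sequences with $(x_1+\dots+x_k)/k\to\bar x$ and $(y_1+\dots+y_k)/k\to\bar y$, where $0<\bar x,\bar y<\infty$. Run growth from the empty partition, and place the square $(i,j)$ at
$$\Big(i\sqrt{\bar x/(n\bar y)},\ j\sqrt{\bar y/(n\bar x)}\Big).$$
Then $\lambda^{\lfloor\tau n\rfloor}$ converges to the Logan--Shepp--Vershik--Kerov diagram of area $\tau$, and $\mu_\tau$ is the semicircle law of variance $\tau$. Theorem \ref{main}(b) holds for all bounded continuous $\phi$. For $0<\tau\le\tilde\tau$ the covariance is
$$\tau\sum_{k\ge1}\frac{(\tau/\tilde\tau)^{k/2}}{k+1}\int\phi_\tau(u)V_k\Big(\frac u{\sqrt\tau}\Big)d\mu_\tau\int\tilde\phi_{\tilde\tau}(u)V_k\Big(\frac u{\sqrt{\tilde\tau}}\Big)d\mu_{\tilde\tau}.$$
\end{cor}

\begin{rmk}
The fluctuations are centered at the exact mean, which we determine only to leading order. We do not prove a central limit theorem for weights that are not regular, and we make no claim about the length of the first row.
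\end{rmk}

\section{Weighted hook walks and transition measures} \label{walks}

Call a square $\s c$ \emph{available} in $\lambda$ if it is an outer corner (for growth) or a corner (for erosion). Let $\lambda^{\s c}$ be the result of adding or removing it, and let $p_\lambda(\s c)$ be its probability \eqref{up} or \eqref{down}. Put $p_\lambda(\s c)=0$ for all other squares.

Let $a(\s c)$ be the area of $\s c$. For $\s c=(k,l)$, consider the two opposite vertices $(\xi_{k-1},\eta_{l-1})$ and $(\xi_k,\eta_l)$. The \emph{base} of $\s c$ is the first of them for growth, and the second for erosion. Let $u(\s c)$ be the content of the base, and $u^*(\s c)$ the content of the opposite vertex.

The first lemma is Kerov's description \cite{ker2,ker4}, applied to the weighted diagram.

\begin{lemma}\label{measure}
The measure $\mu_D$ exists and depends weakly continuously on $D$. For a partition $\lambda$, it is $\sum_{\s c}p_\lambda(\s c)\,\delta_{u(\s c)}$.
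\end{lemma}

\begin{proof}
Consider a rectangle with sides parallel to the axes. Let $u,u^*$ be the contents of the two vertices singled out above, and $u'<u''$ those of the other two. Direct integration gives
\begin{equation}\label{rect}
\exp\iint\frac{d\xi\,d\eta}{(z-\eta+\xi)^2}=\frac{(z-u)(z-u^*)}{(z-u')(z-u'')}.
\end{equation}
Suppose that $[\lambda]$ contains the $k\times l$ rectangle and no square $(i,j)$ with $i>k$, $j>l$. Cut $[\lambda]$ into this rectangle, the pieces of rows to its right, and the pieces of columns below it. By \eqref{rect} and telescoping,
$$G_\lambda(z)=\frac1{z-\eta_l+\xi_k}\prod_{i\le k}\frac{z-\eta_{\lambda_i}+\xi_i}{z-\eta_{\lambda_i}+\xi_{i-1}}\prod_{j\le l}\frac{z-\eta_j+\xi_{\lambda'_j}}{z-\eta_{j-1}+\xi_{\lambda'_j}}.$$
After cancellation, the poles of $K_\lambda$ are simple and are the numbers $u(\s c)$ for available $\s c$. Choose $(\xi_k,\eta_l)$ to be the base of $\s c$. Then the residue of $K_\lambda$ at $u(\s c)$ is exactly \eqref{up} or \eqref{down}. Since $zG_\lambda=1+|D|z^{-2}+O(z^{-3})$ for the diagram $D$ of $\lambda$, the function $S_\lambda$ vanishes at infinity and its residues sum to $1$. This proves the second claim.

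Every diagram is a limit of weighted partitions, and $S_D(z)$ is continuous in $D$ by dominated convergence. For erosion, all the measures are supported in a fixed interval. For growth, $|\log(zG_D(z))|\le\pi\sigma(0)/\im z$, so no mass escapes to infinity. The continuity theorem for Cauchy transforms finishes the proof.
\end{proof}

Moving one square makes every other available square more likely.

\begin{lemma}\label{step}
Let $\s c$ be available in $\lambda$ and $\s d$ in $\lambda^{\s c}$. Put $q_\lambda(\s c,\s d)=p_{\lambda^{\s c}}(\s d)-p_\lambda(\s d)$. Then
\begin{equation}\label{ratio}
\frac{q_\lambda(\s c,\s d)}{p_{\lambda^{\s c}}(\s d)}\ \ge\ \frac{a(\s c)}{(u(\s d)-u(\s c))(u(\s d)-u^*(\s c))}\ >\ 0,
\end{equation}
and $\sum_{\s d}q_\lambda(\s c,\s d)=p_\lambda(\s c)$.
\end{lemma}

\begin{proof}
In both chains,
\begin{equation}\label{mult}
m_{\lambda^{\s c}}=m_\lambda-\kappa a(\s c),\qquad m_{\lambda^{\s c}}K_{\lambda^{\s c}}=m_\lambda K_\lambda\exp\iint_{\s c}\frac{du\,dv}{(z-u)^2}.
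\end{equation}
The numerator in \eqref{rect} exceeds the denominator by $a(\s c)$. Over the interval $(u',u'')$, the boundary of $\lambda^{\s c}$ consists of the two sides of $\s c$ that avoid its base, so $u(\s d)\notin(u',u'')$. Hence the middle term $\theta$ of \eqref{ratio} lies in $(0,1]$. Taking residues in \eqref{mult} at $u(\s d)$ gives
$$p_\lambda(\s d)=\frac{m_{\lambda^{\s c}}}{m_\lambda}(1-\theta)\,p_{\lambda^{\s c}}(\s d),$$
and \eqref{ratio} follows. The last claim holds because every available square of $\lambda$ other than $\s c$ remains available.
\end{proof}

We also need a version for general diagrams. Put $\epsilon=1$ for growth and $\epsilon=-1$ for erosion, and call $h=\epsilon\sigma$ the \emph{height} of a diagram. Height increases along both chains.

\begin{lemma}\label{kato}
Let $D,D'$ have heights $h,h'$, and let $O=\{h>h'\}$. Then $\mu_D(O)\le\mu_{D'}(O)$.
\end{lemma}

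\begin{proof}
We first show that if $\tilde D$ has height $\tilde h\ge h$, then $\mu_D\le\mu_{\tilde D}$ on the set $\{h=\tilde h\}$. For $\delta>0$, the function $h^\delta=\max(h,\tilde h-\delta)$ is the height of a diagram $D^\delta$. It equals $h$ on the open set $W=\{\tilde h-h<\delta\}$. The ratio
$$\frac{K_{D^\delta}(z)}{K_D(z)}=\frac{m_D}{m_{D^\delta}}\exp\int\frac{h^\delta(u)-h(u)}{(z-u)^2}\,du$$
continues analytically across $W$, and there it is real and at least $1$. By Stieltjes inversion it is the density of $\mu_{D^\delta}$ with respect to $\mu_D$ on $W$. For compact $F\subseteq\{h=\tilde h\}$, weak continuity now gives
$$\mu_{\tilde D}(F)\ge\limsup_{\delta\to0}\mu_{D^\delta}(F)\ge\mu_D(F),$$
which proves the claim.

Now take $\tilde h=\max(h,h')$. It equals $h$ on $O$ and $h'$ off $O$. Therefore
$$\mu_D(O)\le\mu_{\tilde D}(O)=1-\mu_{\tilde D}(\R\setminus O)\le1-\mu_{D'}(\R\setminus O)=\mu_{D'}(O).\qedhere$$
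\end{proof}

\section{Proof of the limit shape theorem} \label{shape}

The measure $\nu$ has full support. It is a product of two measures without atoms, so by Fubini's theorem the boundary of every diagram is $\nu$-null.

\medskip

We begin with uniqueness. The argument follows the principle that a monotone evolution that conserves mass contracts $L^1$ distances \cite{ct}. Let $D_s$ and $D'_s$ be two families as in Theorem \ref{lln}, with heights $h_s$, $h'_s$ and measures $\mu_s$, $\mu'_s$. For a point $(u,v)$, let
$$T=\inf\{s:\epsilon v\le h_s(u)\}$$
be the time at which the first family reaches it, and define $T'$ likewise. Then $T=0$ if and only if $T'=0$, and $\epsilon v=h_T(u)$ whenever $0<T<\infty$. By \eqref{flow}, the map $(T,u)$ carries the restriction of $\nu$ to $\{0<T<\infty\}$ to $ds\,\mu_s(du)$. The analogous statement holds for $T'$.

Put $O_s=\{h_s>h'_s\}$. If $T<T'$, then $u\in O_T$. If $0<T'<\infty$ and $u\in O_{T'}$, then $T<T'$ by continuity. Consequently
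\begin{align*}
\nu\{T\le\tau<T'\}&=\nu\{T\le\tau,\ T<T'\}-\nu\{T'\le\tau,\ T<T'\}\\
&\le\int_0^\tau\big(\mu_s(O_s)-\mu'_s(O_s)\big)\,ds\ \le\ 0
\end{align*}
by Lemma \ref{kato}. Thus $h_\tau\le h'_\tau$, and symmetry gives equality.

\medskip

For convergence, fix a time horizon $\tau$. All partitions that occur have $O(n)$ squares. Since $\nu([0,L]^2)\to\infty$ as $L\to\infty$, their profiles are bounded by a constant $L$ for large $n$. For erosion they retain a positive proportion of their squares, so their areas are bounded below.

Suppose that two of the profiles differ by at least $\delta$ at a point of $[-R,R]$. The region between them contains a disc of radius comparable to $\delta$ in a fixed bounded set, and hence at least $c(\delta,R)\,n$ squares. So the profiles of $\lambda^{\lfloor sn\rfloor}$ are asymptotically equicontinuous in $(s,u)$. Every subsequence therefore has a further subsequence that converges to a continuous monotone family $D_s$.

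For a continuous compactly supported $g$, the sums
$$\sum_{t<k}\Big(g(u(\s c_t))-\int g\,d\mu_{\lambda^t}\Big)$$
form a martingale with bounded increments. By Azuma's inequality and the Borel--Cantelli lemma, almost surely they are $o(n)$ uniformly in $k\le\tau n$, for all $g$ in a countable dense family. Divide by $n$ and pass to a convergent subsequence. The first terms give the left side of \eqref{flow}, because boundaries are $\nu$-null. The second terms give the right side, by Lemma \ref{measure}. Both sides are measures in $u$, so \eqref{flow} holds for all bounded continuous $g$. This proves existence, and uniqueness gives convergence of the whole sequence. \qed

\section{The marked square} \label{marked}

We enrich the chain by a \emph{marked square} $\s d_t$ that is available in $\lambda^t$. It plays the role of a second class particle in an exclusion process, see \cite{fer}. Choose $\s d_0$ with law $p_{\lambda^0}$. At step $t$, choose $\s c_t$ with law $p_{\lambda^t}$, ignoring the marks.
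\begin{itemize}
\item If $\s c_t\ne\s d_t$, put $\s d_{t+1}=\s d_t$.
\item If $\s c_t=\s d_t$, put $\s d_{t+1}=\s d$ with probability $q_{\lambda^t}(\s c_t,\s d)/p_{\lambda^t}(\s c_t)$.
\end{itemize}
Let $\p G_t$ be generated by the pairs $(\lambda^k,\s d_k)$ with $k\le t$. Put $U_t=u(\s d_t)$ and $\hat\lambda^t=(\lambda^t)^{\s d_t}$.

\begin{lemma}\label{couple}
For arbitrary positive weights, the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Given $\p G_t$, the step from $\hat\lambda^t$ to $\hat\lambda^{t+1}$ is a step of the original chain.
\item Given the whole sequence $(\lambda^k)$, the marks form a Markov chain, and $\s d_t$ has law $p_{\lambda^t}$. Given in addition $\s d_{t+1}=\s d$ and all later marks, $\s d_t$ equals $\s c_t$ with probability $q_{\lambda^t}(\s c_t,\s d)/p_{\lambda^{t+1}}(\s d)$, and equals $\s d$ otherwise.
\item $\displaystyle\E\Big[\frac1{z-U_{t+1}}-\frac1{z-U_t}\,\Big|\,\p G_t\Big]=S_{\hat\lambda^t}(z)-S_{\lambda^t}(z)$.
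\end{enumerate}
\end{lemma}

\begin{proof}
Let the current state be $(\lambda,\s c)$. The partition $\lambda^{\s c}$ moves by the square $\s d$ if $\s c_t=\s d$, or if $\s c_t=\s c$ and the mark jumps to $\s d$. The total probability is $p_\lambda(\s d)+q_\lambda(\s c,\s d)=p_{\lambda^{\s c}}(\s d)$. This is (a).

The sequence $(\lambda^k)$ evolves without reference to the marks. The identity $p_{\lambda^t}(\s d)+q_{\lambda^t}(\s c_t,\s d)=p_{\lambda^{t+1}}(\s d)$ gives the conditional law of $\s d_t$ by induction, and Bayes' rule gives the rest of (b).

Finally, given $\p G_t$ the mark jumps from $\s c$ to $\s d$ with probability $q_\lambda(\s c,\s d)$, and these probabilities sum to $p_\lambda(\s c)$. Together with Lemma \ref{measure}, this gives (c).
\end{proof}

We will often use a consequence of (b):
\begin{equation}\label{same}
(\lambda^t,\s d_t,\hat\lambda^t)\ \text{ and }\ (\lambda^t,\s c_t,\lambda^{t+1})\ \text{ have the same law.}
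\end{equation}

From now on the weights are regular, and a time horizon is fixed. Constants $C$ do not depend on $n$. Sums over $t$ run over $\lfloor s_1n\rfloor\le t<\lfloor s_2n\rfloor$ for fixed $s_1<s_2$.

Let $f(s,u)$ be continuous with compact support. Theorem \ref{lln}, with the description of $(T,u)$ in its proof, gives
\begin{equation}\label{emp}
\frac1n\sum_tf\big(\tfrac tn,u(\s c_t)\big)\to\int_{s_1}^{s_2}\!\!\!\int f\,d\mu_s\,ds,\qquad
\sum_ta(\s c_t)f\big(\tfrac tn,u(\s c_t)\big)\to\int_{s_1}^{s_2}\!\!\!\int f\alpha_s\,d\mu_s\,ds.
\end{equation}
The convergence is almost sure and bounded.

Distant squares may be large, so we measure them by $b(\s c)=\iint_{\s c}(1+u^2)^{-1}du\,dv$. Since all profiles are bounded by $L$, for large $R$ we have
\begin{equation}\label{tail}
\limsup_n\E\sum_tb(\s c_t)\le C(s_2-s_1),\qquad\limsup_n\E\sum_{t:\,|u(\s c_t)|>R}b(\s c_t)\le C/R.
\end{equation}
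For fixed $z$, equation \eqref{mult} gives
\begin{equation}\label{dS}
|S_{\lambda^{\s c}}(z)-S_\lambda(z)|\le Cb(\s c).
\end{equation}
If $|u(\s c)|$ is bounded, then $\s c$ has diameter $o(1)$, and \eqref{mult} gives more precisely
\begin{equation}\label{dS2}
S_{\lambda^{\s c}}(z)-S_\lambda(z)=a(\s c)\left(\frac{K_\lambda(z)}{(z-u(\s c))^2}+\kappa\frac{S_\lambda(z)}{m_\lambda}+o(1)\right).
\end{equation}

\begin{lemma}\label{slow}
Let $\gamma(u)=1/(\mathrm i-u)$. Then
$$\limsup_n\ \E\max_{\lfloor s_1n\rfloor\le t\le\lfloor s_2n\rfloor}\big|\gamma(U_t)-\gamma(U_{\lfloor s_1n\rfloor})\big|\le C\sqrt{s_2-s_1}.$$
\end{lemma}

\begin{proof}
By Lemma \ref{couple}(c) and \eqref{dS}, the increment of $\gamma(U_t)$ has conditional mean $O(b(\s d_t))$. Since $|\gamma|^2=-\im\gamma$, its conditional second moment is also $O(b(\s d_t))$. Apply Doob's inequality to the martingale part, and use \eqref{same} and \eqref{tail}.
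\end{proof}

Every continuous function on $\R$ that vanishes at infinity is a uniformly continuous function of $\gamma$, so the lemma controls all such functions of $U_t$.

By \eqref{dS2}, the drift of the mark is proportional to $a(\s d_t)$. The next lemma replaces this microscopic quantity by its macroscopic average, along the trajectory of the mark. The use of a forward and a backward martingale is in the spirit of Lyons and Zheng \cite{lz}.

\begin{lemma}[Averaging]\label{avg}
For every continuous $f(s,u)$ with compact support,
$$\E\,\Big|\sum_t\Big(a(\s d_t)-\frac{\alpha_{t/n}(U_t)}n\Big)f\big(\tfrac tn,U_t\big)\Big|\longrightarrow0.$$
\end{lemma}

\begin{proof}
Assume that $|f|\le1$ and fix $0<\delta<1$. Constants $C$ in this proof do not depend on $\delta$. The functions $\chi_j(u)=\max(0,1-|u/\delta-j|)$, $j\in\mathbb Z$, form a partition of unity. Put
$$k(s,u,w)=\sum_jf(s,j\delta)\,\frac{\chi_j(u)\chi_j(w)}{\int\chi_j\,d\mu_s+\delta^{3/2}}.$$
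This kernel is continuous, compactly supported and symmetric in $u,w$. It vanishes for $|u-w|>2\delta$, and it satisfies $|k|\le\delta^{-3/2}$ and $\int|k|\,d\mu_s(w)\le1$. Define
$$f_\delta(s,u)=\int k(s,u,w)\,d\mu_s(w),\qquad f^*_\delta(s,w)=\int k(s,u,w)\,\alpha_s(u)\,d\mu_s(u).$$
Then $|f_\delta^*-\alpha_sf_\delta|\le C\delta$. Only $O(1/\delta)$ indices $j$ contribute to $k$. Hence, with $\omega$ the modulus of continuity of $f$,
\begin{equation}\label{fdelta}
\int|f-f_\delta|\,d\mu_s\le\omega(\delta)+C\delta^{1/2}.
\end{equation}

We evaluate a weighted count of the short jumps of the mark in two ways. Put $J_t=0$ if $\s d_{t+1}=\s d_t$, and otherwise
$$J_t=a(\s d_t)\,\frac{p_{\hat\lambda^t}(\s d_{t+1})}{q_{\lambda^t}(\s d_t,\s d_{t+1})}\;k\big(\tfrac tn,U_t,U_{t+1}\big).$$
By \eqref{ratio}, for large $n$ we have $|J_t|\le2\delta(2\delta+o(1))\,\delta^{-3/2}\le5\delta^{1/2}$.

The conditional mean of $J_t$ given $\p G_t$ is
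$$J_t^{\rightarrow}=a(\s d_t)\int k\big(\tfrac tn,U_t,w\big)\,d\mu_{\hat\lambda^t}(w).$$
By Lemma \ref{couple}(b), its conditional mean given all the $\lambda^k$ and $\s d_{t+1},\s d_{t+2},\dots$ is
$$J_t^{\leftarrow}=a(\s c_t)\,k\big(\tfrac tn,u(\s c_t),U_{t+1}\big).$$
The first formula with $|k|$ in place of $k$, together with \eqref{same}, \eqref{emp} and Theorem \ref{lln}, gives $\limsup_n\sum_t\E|J_t|\le C$. The variables $J_t-J_t^{\rightarrow}$ are martingale differences, and the variables $J_t-J_t^{\leftarrow}$ are reverse martingale differences. Each of the two sums has second moment at most $\sum_t\E J_t^2$. Therefore
\begin{equation}\label{fb}
\limsup_n\ \E\,\Big|\sum_tJ_t^{\rightarrow}-\sum_tJ_t^{\leftarrow}\Big|^2\le C\delta^{1/2}.
\end{equation}

By \eqref{same} and Theorem \ref{lln}, we may replace $\mu_{\hat\lambda^t}$ by $\mu_{t/n}$ in the forward sum. Thus, in $L^1$,
$$\sum_tJ_t^{\rightarrow}=\sum_ta(\s d_t)f_\delta\big(\tfrac tn,U_t\big)+o(1).$$

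For the backward sum, cut $[s_1,s_2]$ into intervals of length $\varepsilon$, and on each of them freeze $U$ at its initial value. By \eqref{emp}, the squares $\s c_t$ that contribute on one interval have total area at most $C\varepsilon+o(1)$. So Lemma \ref{slow} shows that the $L^1$ error of freezing vanishes as $n\to\infty$ and then $\varepsilon\to0$. With $U$ frozen we can apply \eqref{emp} to $k(\cdot,\cdot,w)$, and the convergence is uniform in $w$ by equicontinuity. Undoing the freezing in the same way, we get, in $L^1$,
$$\sum_tJ_t^{\leftarrow}=\frac1n\sum_tf^*_\delta\big(\tfrac tn,U_t\big)+o(1).$$

It remains to replace $f_\delta$ by $f$ and $f_\delta^*$ by $\alpha_sf$. By \eqref{same}, \eqref{emp} and \eqref{fdelta}, this costs at most $C(\omega(\delta)+\delta^{1/2})$ in $L^1$ in the limit. Combine this with \eqref{fb} and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{limit}
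Fix $s_0<\tau$, and let $W_n$ be uniformly bounded real $\p G_{\lfloor s_0n\rfloor}$-measurable random variables. For $s\in[s_0,\tau]$ define a signed measure $r_s^n$ by
$$\int g\,dr_s^n=\E\big[W_n\,g(U_{\lfloor sn\rfloor})\big].$$
Every subsequence has a further subsequence along which $r_s^n$ converges weakly, for all $s$, to a solution of \eqref{lin}.
\end{lemma}

\begin{proof}
The measure $|r_s^n|$ is at most a constant times the law of $U_{\lfloor sn\rfloor}$, and this law converges to $\mu_s$. With Lemma \ref{slow}, this gives a subsequential limit that is weakly continuous in $s$ and satisfies $|r_s|\le C\mu_s$. For $s_0\le s_1<s_2\le\tau$, Lemma \ref{couple}(c) gives
$$\p Cr^n_{s_2}(z)-\p Cr^n_{s_1}(z)=\E\Big[W_n\sum_t\big(S_{\hat\lambda^t}(z)-S_{\lambda^t}(z)\big)\Big].$$
Insert into the sum a continuous compactly supported cutoff in $U_t$ that equals $1$ on $[-R,R]$. By \eqref{same}, \eqref{tail} and \eqref{dS}, this costs at most $C/R$ in the limit. Now use \eqref{dS2}, replace $\lambda^t$ by $D_{t/n}$ using Theorem \ref{lln}, and replace $a(\s d_t)$ by $\alpha_{t/n}(U_t)/n$ using Lemma \ref{avg}. Letting $n\to\infty$ and then $R\to\infty$ gives \eqref{lin} in integrated form.
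\end{proof}

Taking $W_n=1$, we see that $\mu_s$ itself is a solution.

\section{Uniqueness for the linearized equation} \label{unique}

So far we know nothing about the regularity of $\mu_s$. A single energy estimate will give both the regularity that we need and uniqueness. As in the work of DiPerna and Lions \cite{dl}, we smooth the equation and estimate a commutator.

We use two facts from harmonic analysis, valid for $1<p<\infty$. The Hilbert transform is bounded on $L^p(\R)$, by the theorem of M.~Riesz. For Lipschitz $\alpha$, the operators with kernels
\begin{equation}\label{cald}
\frac{\alpha(w)-\alpha(u)}{(w-u)^2}\,\mathbf 1_{|w-u|>\delta}
\end{equation}
are bounded on $L^p(\R)$, with a bound that depends only on $p$ and the Lipschitz constant. This is Calder\'on's theorem \cite{cal}.

\begin{lemma}\label{uniq}
Let $0<s_0<\tau$. A solution of \eqref{lin} on $[s_0,\tau]$ with $r_{s_0}=0$ vanishes identically.
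\end{lemma}

\begin{proof}
First let $r_s$ be any solution, normalized so that $|r_s|\le\mu_s$. Fix $0<\delta\le1$. Let $\varrho$, $e$ and $f$ be the convolutions of $\mu_s$, $r_s$ and $\alpha_sr_s$ with the Poisson kernel $\delta/(\pi(u^2+\delta^2))$. Put $F=\p C(\alpha_sr_s)$ and $\ell=\int\alpha_s\,dr_s$. Analytic functions are evaluated at $u+\mathrm i\delta$, norms are taken in $u$, and a dot denotes $\partial_s$. Constants do not depend on $\delta$. We have
$$|e|+|f|+\delta|F'|\le C\varrho,\qquad\int\varrho=1.$$
Put $M=1+\|\varrho\|_3$. Then $\|\varrho\|_2\le M$, and $\|S_s\|_3\le CM$ by Riesz's theorem.

\medskip

\emph{Dissipation.} Let $\Lambda f(u)=\frac1\pi\,\mathrm{p.v.}\!\int(f(u)-f(w))(u-w)^{-2}dw$, and put $\beta=\re K_s$. The Cauchy--Riemann equations give $F'=\pi\Lambda f-\mathrm i\pi f'$ and $\beta'=\pi\Lambda\varrho-\kappa/m_s$. The imaginary part of \eqref{lin} reads
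\begin{equation}\label{edot}
\dot e=\frac1\pi\im(K_sF')+\frac{\kappa\ell}{m_s}\varrho=-\beta f'-\Big(\pi\varrho+\frac{\kappa\delta}{m_s}\Big)\Lambda f+\frac{\kappa\ell}{m_s}\varrho.
\end{equation}
Multiply by $f$ and integrate by parts. The operator $\Lambda$ is symmetric and nonnegative, and
$$2f\Lambda f-\Lambda(f^2)=\frac1\pi\int\frac{(f(u)-f(w))^2}{(u-w)^2}\,dw,$$
compare \cite{cc}. Dropping two nonpositive terms, we obtain
$$2\int f\dot e\le-\iint\varrho(u)\frac{(f(u)-f(w))^2}{(u-w)^2}\,dw\,du+\frac{2\kappa\ell}{m_s}\int\varrho f.$$
Let $A\ge1$. Restrict the double integral to $|u-w|\le1/A$, and use $(f(u)-f(w))^2\ge\frac12f(u)^2-f(w)^2$. This shows that it is at least $A\int\varrho f^2-A^2\|f\|_2^2$. For erosion the measures have uniformly bounded support, so $|\ell|=|\int f|\le C\|f\|_2+C\delta$. In both cases,
\begin{equation}\label{diss}
2\int f\dot e\le-(A-1)\int\varrho f^2+CA^2\|f\|_2^2+C\delta^2.
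\end{equation}

\medskip

\emph{The commutator.} Let $\bar\alpha(u)$ be the average of $\alpha_s$ over $[u-\delta,u+\delta]$. Since $\alpha$ is Lipschitz, \eqref{flow} gives
$$|\dot{\bar\alpha}|\le C\delta^{-1}\mu_s([u-\delta,u+\delta])\le C\varrho$$
for almost every $s$. Write $f=\bar\alpha e+\delta H$, so that
$$H(u)=\frac1\pi\int\frac{\alpha_s(w)-\bar\alpha(u)}{(w-u)^2+\delta^2}\,dr_s(w).$$
The functions $\alpha_s$ are uniformly Lipschitz. Replacing $\bar\alpha(u)$ by $\alpha_s(u)$ changes $H$ by $O(\varrho)$. So does replacing $r_s$ by its average over translations by at most $\delta$, and this average has density $O(\varrho)$. The remaining kernel differs from \eqref{cald} by at most a constant times the Poisson kernel. Calder\'on's theorem therefore gives
$$\|H\|_2+\|H\|_3\le CM.$$
Now use the first expression in \eqref{edot}, the bound $|K_s|\le|S_s|+C\kappa(1+|u|)$, and H\"older's inequality. For erosion, note also that $F'=O(u^{-2})$ outside a fixed interval. We get
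\begin{equation}\label{comm}
\delta\int|H\dot e|\le CM^2\|\delta F'\|_3+C\delta M^3.
\end{equation}

\medskip

\emph{The energy.} Put $Q=\int\bar\alpha e^2$. It is Lipschitz in $s$, and
$$\dot Q=2\int f\dot e-2\delta\int H\dot e+\int\dot{\bar\alpha}\,e^2.$$
We have $\int\varrho e^2\le C\int\varrho f^2+C\delta^2M^3$ and $\|f\|_2^2\le CQ+C\delta^2M^2$. With \eqref{diss} and \eqref{comm}, this gives
\begin{equation}\label{energy}
\dot Q\le-(A-C)\int\varrho f^2+CM^2\|\delta F'\|_3+CA^2\big(Q+\delta M^3\big),
\end{equation}
where $C$ depends on neither $A$ nor $\delta$.

Apply this first to the solution $r_s=\mu_s$ on $[0,\tau]$. Here $f\ge c\varrho$ for a constant $c>0$, and $\|\delta F'\|_3\le CM$. Choosing $A$ large and then $\delta$ small, we get
$$\dot Q\le-\|\varrho\|_3^3+C'(Q+1).$$
By the Cauchy--Schwarz inequality, $\|\varrho\|_3^3\ge\|\varrho\|_2^4\ge c'Q^2$. Hence $Q(s)\le C''(1+1/s)$, uniformly in $\delta$. Integrating the last display from $s_0$ to $\tau$ and letting $\delta\to0$ shows that $\mu_s$ has a density for almost every $s$, with
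\begin{equation}\label{L3}
\int_{s_0}^\tau\|\mu_s\|_3^3\,ds<\infty.
\end{equation}

Now apply \eqref{energy}, with $A\ge C$, to a solution with $r_{s_0}=0$. The function $\delta F'$ is the convolution of $\alpha_sr_s$ with $-\delta/(u+\mathrm i\delta)^2$, which is a dilate of a fixed integrable kernel with integral zero. For almost every $s$ we have $\alpha_sr_s\in L^3$, and then $\|\delta F'\|_3\to0$ as $\delta\to0$. By \eqref{L3} and dominated convergence, the terms in \eqref{energy} that contain $M$ tend to zero in $L^1[s_0,\tau]$. Since $Q(s_0)=0$, Gronwall's inequality gives $Q(s)\to0$ for every $s$. Hence $r_s=0$.
\end{proof}

\section{Proof of the central limit theorem} \label{clt}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Uniqueness is Lemma \ref{uniq}. For bounded continuous $\rho$, Lemma \ref{limit} with $W_n=\rho(U_{\lfloor sn\rfloor})$ provides a solution. By the Cauchy--Schwarz inequality, it satisfies
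$$\Big|\int g\,dr_{s'}\Big|\le\|\rho\|_{L^2(\mu_s)}\|g\|_{L^2(\mu_{s'})}\qquad(s\le s'\le\tau).$$
Its total mass is constant, and by uniqueness it depends linearly on $\rho$. A bounded measurable $\rho$ is an $L^2$ limit of uniformly bounded continuous functions. The corresponding solutions converge in total variation, uniformly in time, to a solution with the same properties. The displayed bound defines $P_{s,\tau}$ by duality.

\medskip

(b) Fix $(\tau,\phi)$, and put $T=\lfloor\tau n\rfloor-1$ and $N=N(\tau,\phi)$. Let $\Phi(\lambda)$ be the sum of $\phi^{(n)}$ over the squares in which $\lambda$ differs from $\lambda^0$. Then $N=\Phi(\lambda^{T+1})$ and
$$\Phi(\hat\lambda^T)=\Phi(\lambda^T)+\phi^{(n)}(\s d_T).$$
For $t\le T$ and $\s c$ available in $\lambda^t$, define
$$\psi_t(\s c)=\E\big[\phi^{(n)}(\s d_T)\,\big|\,\lambda^t,\ \s d_t=\s c\big].$$
The mark does not influence $\lambda^T$, so Lemma \ref{couple}(a) gives
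$$\E[N\mid\lambda^t,\ \s c_t=\s c]=\E[\Phi(\hat\lambda^T)\mid\lambda^t,\ \s d_t=\s c]=\E[\Phi(\lambda^T)\mid\lambda^t]+\psi_t(\s c).$$
The Doob martingale of $N$ therefore has the exact form
\begin{equation}\label{doob}
N-\E N=\sum_{t\le T}\Big(\psi_t(\s c_t)-\sum_{\s c}p_{\lambda^t}(\s c)\psi_t(\s c)\Big).
\end{equation}

The increments are uniformly bounded. By the martingale central limit theorem \cite[Corollary 3.1]{hh}, applied to linear combinations, it suffices to show that the sum of the conditional covariances of the increments, divided by $n$, converges in probability to \eqref{cov}. By bounded convergence it is enough to prove, for fixed $0<s<\min(\tau,\tilde\tau)$ and $t=\lfloor sn\rfloor$, that
\begin{equation}\label{goal}
\cov_{p_{\lambda^t}}(\psi_t,\tilde\psi_t)\longrightarrow\cov_{\mu_s}\big(P_{s,\tau}\phi_\tau,\,P_{s,\tilde\tau}\tilde\phi_{\tilde\tau}\big)\quad\text{in probability.}
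\end{equation}

Given $\varepsilon>0$, choose a bounded continuous $\Psi$ with $\|P_{s,\tau}\phi_\tau-\Psi\|_{L^2(\mu_s)}\le\varepsilon$. The variable
$$W_n=\psi_t(\s d_t)-\Psi(U_t)$$
is bounded and $\p G_t$-measurable, and $\psi_t(\s d_t)=\E[\phi^{(n)}(\s d_T)\mid\p G_t]$. Hence
$$\E W_n^2=\E\big[W_n\phi^{(n)}(\s d_T)\big]-\E\big[W_n\Psi(U_t)\big].$$
The base of $\s d_T$ lies on the boundary of $\lambda^T$, and the laws of $U_T$ are tight. So $\phi^{(n)}(\s d_T)-\phi_\tau(U_{T+1})\to0$ in probability, by Theorem \ref{lln} and Lemma \ref{slow}.

Pass to a subsequence along which $\E W_n^2$ tends to its upper limit $w^2$ and the conclusion of Lemma \ref{limit} holds. The density of $r_s$ with respect to $\mu_s$ has $L^2$ norm at most $w$. Part (a) now gives
$$w^2=\int\phi_\tau\,dr_\tau-\int\Psi\,dr_s=\int(P_{s,\tau}\phi_\tau-\Psi)\,dr_s\le\varepsilon w,$$
so $w\le\varepsilon$.

Given $\lambda^t$, the square $\s d_t$ has law $p_{\lambda^t}$. Thus replacing $\psi_t$ and $\tilde\psi_t$ in \eqref{goal} by their approximations $\Psi(u(\cdot))$ and $\tilde\Psi(u(\cdot))$ costs $O(\varepsilon)$ in $L^1$ in the limit. The covariance of the approximations converges to $\cov_{\mu_s}(\Psi,\tilde\Psi)$ by Theorem \ref{lln}. Letting $\varepsilon\to0$ proves \eqref{goal}.
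\end{proof}

\begin{rmk}
Identity \eqref{doob} needs no assumption on the weights. If $|\phi^{(n)}|\le1$, Azuma's inequality bounds the probability that $|N-\E N|\ge w$ after $k$ steps by $2\exp(-w^2/2k)$. In particular, all moments converge in Theorem \ref{main}(b).
\end{rmk}

\begin{proof}[Proof of Corollary \ref{flat}]
Here $\nu$ is Lebesgue measure. Equation \eqref{flow} gives $m_s=m_0-\kappa s$ and $\partial_s\log(m_sK_s)=-S_s'$. In both cases this says that
$$\partial_sK_s+K_sK_s'=0.$$
For growth, this is Kerov's Burgers equation \cite{ker3}. Put $z_s=z-(\tau-s)K_\tau(z)$. This point lies in the upper half-plane for $s\le\tau$, because $\im K_\tau<0$. The function $y(s)=K_s(z_s)-K_\tau(z)$ satisfies $\dot y=-K'_s(z_s)\,y$ and $y(\tau)=0$, so it vanishes. At $s=0$ this is the first formula.

If $r_s$ is a solution of total mass zero, then \eqref{lin} reads $\partial_s\p Cr_s+K_s(\p Cr_s)'=0$. Hence $\p Cr_s(z_s)$ is constant in $s$, which is the second formula. Equal weights $x_i=y_j=n^{-1/2}$ also have $\alpha=1$, and the last claims follow.
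\end{proof}

\begin{proof}[Proof of Corollary \ref{kerov}]
Divide all weights by $\sqrt{n\bar x\bar y}$, and take $A_n=\sqrt{n\bar y/\bar x}$ and $B_n=\sqrt{n\bar x/\bar y}$. Then $X$ and $Y$ are the identity, $\alpha=1$ and $K_0=1/z$. Corollary \ref{flat} gives $K_\tau=1/(z-\tau K_\tau)$. So $\mu_\tau$ is the semicircle law of variance $\tau$, which is the transition measure of the Logan--Shepp--Vershik--Kerov diagram \cite{ker2}. A diagram of finite area is determined by $G_D$, so this identifies $D_\tau$.

With $\zeta=z_0$ we have $z_s=\zeta+s/\zeta$, and for large $\zeta$,
$$\frac1{z_s-u}=\sum_{k\ge0}\zeta^{-k-1}s^{k/2}\,V_k(u/\sqrt s).$$
Hence, modulo constants, $P_{s,\tau}$ sends $V_k(u/\sqrt\tau)$ to $(s/\tau)^{k/2}V_k(u/\sqrt s)$. The functions $V_k(u/\sqrt s)$ form an orthonormal basis of $L^2(\mu_s)$, and
$$\int_0^\tau\frac{s^k}{(\tau\tilde\tau)^{k/2}}\,ds=\frac{\tau\,(\tau/\tilde\tau)^{k/2}}{k+1}.$$
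Substituting into \eqref{cov} gives the stated covariance.
\end{proof}

\end{document}
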